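# Rigorous Bound on $T_{\rm c}$ of the *d-p* Model by the Fermi Energy of the Doped Carriers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound on the superconducting transition temperature $T_{\rm c}$ of the multilayer *d-p* model with on-site repulsion and $d_{x^2-y^2}$-wave attraction. When the charge gap of the parent insulator is large but finite, the pair correlation is summable at every temperature above $\pi(K+o(1))\delta$. Here $\delta$ is the density of doped carriers and $K$ bounds their bare inverse mass. The error $o(1)$ vanishes with the ratio of the intersite couplings to the gap, uniformly in $\delta$. Thus the virtual charge fluctuations, which keep the optical sum rule finite at half filling, leave no remainder in $T_{\rm c}$. The proof uses no ladder approximation, momentum cutoff or Nelson–Kosterlitz relation, and assumes nothing about the spin state.

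KEYWORDS: high-$T_{\rm c}$ superconductor, bilayer *d-p* model, doped Mott insulator, Uemura relation, McBryan–Spencer bound

---

As a cuprate is underdoped, its pseudogap grows while its $T_{\rm c}$ falls. Muon spin relaxation shows that $T_{\rm c}$ is roughly proportional to the superfluid density [1], which follows the number of doped holes rather than the number of electrons [2]. These facts suggest that $T_{\rm c}$ is limited by the phase coherence of a few carriers, however strong the pairing may be [3].

Koikegami and Yamada [4] examined this picture in the bilayer *d-p* model with *d*-wave attraction. Using the Nozières–Schmitt-Rink approximation [5] and a momentum cutoff, they found numerically that $T_{\rm c}$ is nearly proportional to the Fermi energy at strong coupling, with or without interlayer transfer. Their Fermi energy is counted from the bottom of the top band, so it is largest at half filling. They noted that on-site repulsion is needed before $T_{\rm c}$ can decrease towards the Mott insulator, and left this problem open.

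Hazra, Verma and Randeria [6] later combined the optical sum rule with the Nelson–Kosterlitz relation [7] to bound $T_{\rm c}$ in two dimensions, obtaining $E_{\rm F}/8$ for a parabolic band. The sum rule does not vanish in a Mott insulator [8]: in the Hubbard model it is of order $t^2/U$ at zero doping. A weight that vanishes with doping has been obtained in projected low-energy theories [2,9], which neglect higher orders in $t/U$. The rigorous decay exponent of Koma and Tasaki [10] does not depend on doping. Very recently, Grover [11] proved the Mott gap at large $U$, and Fauseweh [12] excluded superconducting order in ground states on bipartite lattices. Both results concern half filling. We know of no earlier proof that $T_{\rm c}$ is at most proportional to the doping at finite $U$, and we give one here.

We consider a finite number $\nu$ of CuO$_2$ layers, with

$$
H=H_0+U\sum_i n_{i\uparrow}n_{i\downarrow}-U_d\sum_i b_i^\dagger b_i-\mu\hat N,\qquad
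b_i=\tfrac12 d_{i\downarrow}\,(d_{i+\hat x\uparrow}+d_{i-\hat x\uparrow}-d_{i+\hat y\uparrow}-d_{i-\hat y\uparrow}). \tag{1}
$$

Here $i$ runs over Cu sites and $U,U_d\ge0$. The term $H_0$ contains the levels $\varepsilon_d,\varepsilon_p$ and the transfers $t_{dp},t_{pp},t_z$. The attraction is the real-space form of that in Ref. [4].

The proof needs only the following structure:

$$
H=\sum_x h_x+\sum_X V_X+\sum_{x\ne y}A_{xy}. \tag{2}
$$

A site $x$ has a position in the plane, also written $x$. It carries the charge $q_x=\pm(n_x-n_x^0)$, where $n^0_x$ is an integer reference filling and the sign is common to all sites. All terms are even in the fermion operators. The on-site terms $h_x$ and the interactions $V_X$ commute with every charge. The hop $A_{xy}=A_{yx}^\dagger$ raises $q_x$ by one, lowers $q_y$ by one and conserves the other charges. It may depend on nearby spins and occupations.

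"Distance" means in-plane distance in the maximum norm, and $|\cdot|$ is the Euclidean length. We choose the unit of length so that $H$ is $\mathbb Z^2$-periodic and every term has diameter at most 1. Constants $C$ depend only on the number of orbitals in a unit cell, and may change from line to line.

Let $v$ bound the sum of the norms of all $V_X$ and $A_{xy}$ acting on any one site. We assume that negative charges are gapped: every eigenvalue of $h_x$ with $q_x=-j<0$ exceeds the lowest one with $q_x=0$ by at least $j\Gamma$. Nothing is assumed about positive charges. We put $\lambda=v/\Gamma$.

Let $P_q$ project on the charge configuration $q$, and define

$$
t_{xy}(q)=\|A_{xy}P_q\|,\qquad K=\max\sum_x t_{xy}(q)\,[e\cdot(x-y)]^2\le 2v. \tag{3}
$$

The maximum is over unit vectors $e$, sites $y$, and configurations $q\ge0$ with $q_y>0$. Let $p(h)$ be the pressure of $H-h\sum_xq_x$, and set $\delta=\max|p'(0\pm)|$. This is the doping per unit area, summed over layers. If phases coexist, it is the largest of their dopings.

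Our result is the following. *There are $\lambda_0>0$ and $C$, depending only on the number of orbitals in a unit cell, with this property. Let $\lambda\le\lambda_0$ and $T>0$, and take any limit of Gibbs states on increasing squares with free boundaries. Let $O_0$ be any local operator which removes two electrons, and $O_Y$ its translate. Then*

$$
|\langle O_Y^\dagger O_0\rangle|\le{\rm const}\,|Y|^{-\eta}\quad\text{for every }\eta<\frac{2T}{\pi\mathcal D},\qquad
\mathcal D=(K+C\lambda^{1/4}v)\,\delta+C\lambda^{1/4}T. \tag{4}
$$

*The prefactor may depend on everything except $Y$.*

For $T>\pi\mathcal D$ the correlation is summable, so the exact pair susceptibility is finite at every wave vector. We define $T_{\rm c}$ as the supremum of the temperatures at which summability fails at doping $\delta$. Solving for $T$ and enlarging $C$ gives

$$
T_{\rm c}\le E_{\rm F}^*\equiv\pi\,(K+C\lambda^{1/4}v)\,\delta. \tag{5}
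$$

We use the complex gauge transformation of McBryan and Spencer [13,10], but apply it only to the charges that remain after virtual pairs have been erased. Configuration-dependent twists have been used for variational bounds on the superfluid fraction [14]. Our erasure rule is modelled on multiscale error correction [15]. To show that it works, we adapt the charge-line expansion of Grover [11] (see also Ref. [16]) and the inclusion–exclusion of amplitudes used in fault-tolerance theory [17]. A further estimate, eq. (13), makes the errors proportional to $\delta$.

We work in a finite square, with bounds uniform in its size, and take $\lambda$ sufficiently small. Put $\sigma=\lambda^{1/4}$ and $\beta=1/T$. Until the last step we assume $T\le v/\sigma$, that is, $\Theta\equiv\Gamma/T\ge\lambda^{-3/4}$.

We regard $q_x$ as $|q_x|$ positive or negative units. Write $q^{xy}=q+1_x-1_y$, and let $m\in\{0,\pm1\}$ be the change in the number of negative units in this hop. Define $c_{xy}(q)=\sigma^m t_{xy}(q)$. For any symmetric function $g\ge0$,

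$$
\pm\sum_{x,y,q}g(q,q^{xy})A_{xy}P_q\le\sum_{x,y,q}g(q,q^{xy})\,c_{xy}(q)P_q. \tag{6}
$$

This follows from $t_{yx}(q^{xy})=t_{xy}(q)$ and

$$
2|\langle\psi,A_{xy}P_q\psi\rangle|\le t_{xy}(q)\left(\sigma^m\|P_q\psi\|^2+\sigma^{-m}\|P_{q^{xy}}\psi\|^2\right).
$$

First, we define the erasure. Fix an order of the sites. In a block with total charge $Q$, keep the first $|Q|$ units having the sign of $Q$, and erase all other units. This move conserves $Q$ and does nothing in a block without negative units. Raising its input by one unit raises its output by one unit at a single site of the block. Indeed, for $Q\ge0$ the kept set gains one positive unit, and for $Q<0$ it loses one negative unit.

Let $s_j=100^j$. Stage $j\ge1$ applies the move to all blocks of a square grid of side $s_j$. It then does the same for the three grids shifted by $s_j/2$ in one or both directions. Let $R_j$ be the result of the first $j$ stages, with $R_0q=q$. For any integer-valued $q$,

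$$
R_j(q+1_x)=R_jq+1_{x'},\qquad {\rm dist}(x,x')\le5s_j. \tag{7}
$$

Isolated neutral defects are cleared in one stage. To be precise, suppose $R_jq\ge0$. Form $\tilde q$ by adding to $q$ neutral distributions, each supported in a square of side $3s_j$, with the squares at least $s_{j+2}/2$ apart. We claim that $R_{j+1}\tilde q\ge0$.

By eq. (7), all negative units of $R_j\tilde q$ lie in squares $G$ of side $13s_j$, each of nonnegative total charge. No block of stage $j+1$ meets two of these squares. A move cannot lower the charge of $G$, since all negative units erased in a block meeting $G$ belong to $G$. One of the four grids has a block containing $G$. That block has $Q\ge0$, so its negative units disappear, which proves the claim.

Now put $L_k=s_{5k}$, and call the squares of the unshifted grid of side $L_k$ the $k$-cells. Suppose that

$$
q=q^0+\sum_\alpha(1_{x'_\alpha}-1_{x_\alpha}),\qquad q^0\ge0, \tag{8}
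$$

where each dipole has a label $n_\alpha\ge{\rm dist}(x_\alpha,x'_\alpha)$. A 0-cell is called bad if it contains some $x_\alpha$. For $k\ge1$, a $k$-cell is bad if it contains an $x_\alpha$ with $n_\alpha>L_{k-1}$, or at least two bad $(k-1)$-cells.

*If no $k$-cell is bad, then $R_{5k}q\ge0$.* This is clear for $k=0$. For $k\ge1$, remove the dipoles with $x_\alpha$ in bad $(k-1)$-cells. By induction, $R_{5k-5}$ makes the rest nonnegative. Each $k$-cell has lost at most one neutral group, supported in a square of side $3L_{k-1}$. Colour the $k$-cells by the parities of their two coordinates, and restore the groups one colour at a time. The preceding claim, with $j=5k-5,\dots,5k-2$, completes the induction.

Next, we show that bad cells are rare. We need this for $H'=H-W$, where $W$ is any real function of $q$ which changes by at most $v$ when the charge of one site is altered. Write $Z'$, $\rho'$ and $\langle\cdot\rangle'$ for its partition function, Gibbs state and average. For $0<\tau\le\beta$ define the normalized Schatten norm

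$$
\|X\|_\tau=\left({\rm Tr}\,|X|^{\beta/\tau}/Z'\right)^{\tau/\beta}.
$$

Expand $e^{-\tau H'}$ in the hops, inserting the projectors $P_q$. This gives an absolutely convergent sum over charge histories on $[0,\tau]$. Let $\mathsf E[\phi]$ be the same operator sum with each history weighted by $\phi$.

For $j\ge1$, say that the slot $(x,\pm j)$ is occupied when $\pm q_x\ge j$. Each hop toggles exactly two slots. Orient occupied positive slots forward in time and occupied negative slots backward. The hops then join them into disjoint oriented lines.

From a negative slot $\alpha$ occupied at time $\tau$, follow the line until it first returns to time $\tau$ or reaches time 0. In the first case it ends on a positive slot, the partner of $\alpha$, and we let $n_\alpha$ be its number of hops. In the second case we put $n_\alpha=\infty$, which makes the cell of $\alpha$ bad at every level. Distinct slots have distinct partners.

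Let $\xi_{\alpha,n}$ indicate that $\alpha$ is occupied at time $\tau$ and $n_\alpha=n$. For distinct slots,

$$
\Big\|\mathsf E\Big[\prod_i\xi_{\alpha_i,n_i}\Big]\Big\|_\tau\le\prod_i\omega(n_i),\qquad
\omega(n)=(C\lambda)^n,\quad\omega(\infty)=2e^{-\Gamma\tau/4}. \tag{9}
$$

To prove this, fix the lines in question and sum over all other hops. Between two successive fixed hops the sum gives $Pe^{-sPH'P}$, where $s$ is the elapsed time and $P$ requires the slots on the lines to be occupied. If $l$ of these slots are negative, then

$$
{\rm Tr}\,Pe^{-\beta PH'P}\le\big(Ce^{\beta(4v-\Gamma)}\big)^lZ'\le e^{-\beta\Gamma l/2}Z'. \tag{10}
$$

Here the min–max principle lets us drop the conditions on positive slots. Let $S$ be the set of sites of the negative slots. Remove the intersite terms touching $S$, and replace $W$ by its value at $q|_S=0$. This changes $H'$ by at most $2vl$ in norm. The sites of $S$ are now decoupled, and the constraint costs a factor at most $C^le^{-\beta\Gamma l}$. Restoring the removed terms gives eq. (10).

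Hölder's inequality now bounds the contribution of the fixed lines by a product over lines. Each line gives the norms of its hops times $e^{-\Gamma s_-/2}$, where $s_\pm$ is its total time on positive or negative slots. A returning line has $s_-=s_+$, and any other line has $s_-=s_++\tau$. Hence this exponential equals $e^{-\Gamma(s_-+s_+)/4}$, with an extra factor $e^{-\Gamma\tau/4}$ in the second case. For each hop, summing over the next slot gives at most $Cv$, and integrating over the duration of the preceding segment gives at most $4/\Gamma$. This proves eq. (9).

The histories have signs, so we cannot use a union bound. Instead, for a polynomial $\phi$ in the $\xi$'s, let $|||\phi|||$ be the sum of the absolute coefficients, each multiplied by the right side of eq. (9). Then $\|\mathsf E[\phi]\|_\tau\le|||\phi|||$. Since $\xi_{\alpha,n}\xi_{\alpha,n'}=0$ for $n\ne n'$, this norm is submultiplicative for polynomials with no variable in common.

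Fix $k$, and choose $\tau=\tau_k$ by $e^{-\Gamma\tau_k/4}=\lambda^{2^k}$, assuming $\tau_k\le\beta$. For $j\le k$, let $\zeta_j$ be the largest norm of the indicator that a $j$-cell is bad. Clearly $\zeta_0\le C\lambda$.

For $j\ge1$, write this indicator as $\chi+(1-\chi)\chi'$. The first part is

$$
\chi=1-\prod_\alpha\Big(1-\sum_{n>L_{j-1}}\xi_{\alpha,n}\Big),
$$

where $\alpha$ runs over the negative slots of the cell. Since $L_{j-1}+1\ge2^j$ and $L_j^2\le C^{2^j}$, its norm is at most $(C\lambda)^{2^j}$. The polynomial $\chi'$ indicates two or more bad subcells, with the variables of $\chi$ set to zero. It is multilinear in a fixed number of subcell indicators and has no term of degree below two. Therefore

$$
\zeta_j\le(C\lambda)^{2^j}+C\zeta_{j-1}^2,\qquad\text{and hence}\qquad\zeta_k\le(C\lambda)^{2^k}. \tag{11}
$$

For $D\ge L_k$, let $\mathcal B=\mathcal B_k(z,D)$ be the event that $R_{5k}q$ has a negative unit within distance $D$ of $z$. If $\mathcal B$ holds at time $\tau$, some $k$-cell within distance $D+5L_k$ of $z$ is bad. Otherwise we could delete the negative units outside these cells, which by eq. (7) does not affect $\mathcal B$. The result would have the form (8) with no bad $k$-cell, a contradiction.

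There are at most $CD^2$ such cells, so the indicator that one of them is bad has norm at most $\exp(CD^2\zeta_k)-1$. Combining this with the trivial bound 1, we obtain

$$
\|1_{\mathcal B}\,e^{-\tau_kH'}\|_{\tau_k}\le D^2(C\lambda)^{2^k}. \tag{12}
$$

This is not yet enough, because the rare doped carriers might be correlated with the rare bad cells. We therefore prove a conditional bound. For any function $f(q)$ with $0\le f^2\le F$,

$$
\langle f^21_{\mathcal B}\rangle'\le\frac8\Gamma\left[\mathcal E(f)+T\langle f^2\rangle'\ln\frac{F}{\langle f^2\rangle'}\right]+D^2\gamma_k\langle f^2\rangle', \tag{13}
$$

where

$$
\gamma_k=(C\sqrt\lambda)^{2^k},\qquad
\mathcal E(f)=\tfrac12\sum_{x,y}\big\langle c_{xy}\,[f(q^{xy})-f(q)]^2\big\rangle'.
$$

Let $Z_{\mathcal B}$ be the partition function of $H'-\Gamma1_{\mathcal B}/8$. For Hermitian $X,X'$, every Schatten norm satisfies $\|e^{X+X'}\|\le\|e^Xe^{X'}\|$ [18]. With eq. (12), this gives

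$$
(Z_{\mathcal B}/Z')^{\tau_k/\beta}\le1+e^{\Gamma\tau_k/8}D^2(C\lambda)^{2^k}.
$$

Since $e^{\Gamma\tau_k/8}=\lambda^{-2^{k-1}}$ and $\Gamma\tau_k\ge1$, we have $(8T/\Gamma)\ln(Z_{\mathcal B}/Z')\le D^2\gamma_k$.

Now compare the two states

$$
\rho_1=f\rho'f/\langle f^2\rangle',\qquad\rho_2=\rho'^{1/2}f^2\rho'^{1/2}/\langle f^2\rangle'.
$$

They have the same spectrum, and hence the same entropy. The energy of $\rho_1$ exceeds that of $\rho_2$ by $\langle[f,[H',f]]\rangle'/(2\langle f^2\rangle')$. By eq. (6), this is at most $\mathcal E(f)/\langle f^2\rangle'$. Moreover $\rho_2\le F\rho'/\langle f^2\rangle'$, so the relative entropy $S(\rho_2\|\rho')$ is at most $\ln(F/\langle f^2\rangle')$. Equation (13) follows by inserting these facts into the Gibbs variational inequality

$$
(\Gamma/8)\,{\rm Tr}\,\rho_11_{\mathcal B}\le TS(\rho_1\|\rho')+T\ln(Z_{\mathcal B}/Z').
$$

We can now estimate how far a hop moves the surviving charges. Choose $M$ with $\ln\Theta\le2^{M-1}<2\ln\Theta$. Then $\tau_k\le\beta$ for $k<M$, and $L_M\le(4\ln\Theta)^{34}$. Put

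$$
r=R_{5M}q,\qquad\mathcal B_k(y)=\mathcal B_k(y,20L_{k+1}),\qquad\mathcal B_*(y)=\mathcal B_{M-1}(y).
$$

Equation (13) with $f=1$ gives $\langle1_{\mathcal B_*(y)}\rangle'\le CL_M^2\Theta^{-3}$.

By eq. (7), a hop from $y$ to $x$ changes $r$ by $1_{u'}-1_u$, with both sites within distance $6L_M$ of $y$. Let $\boldsymbol d=u'-u$, with $\boldsymbol d=0$ if $r$ is unchanged.

Suppose that $k<M$ and none of $\mathcal B_k(y),\dots,\mathcal B_{M-1}(y)$ occurs. We claim that the hop either leaves $r$ unchanged or moves one positive unit of $r$ between sites within distance $L_{k+1}$ of $y$.

Indeed, after stage $5k$ the two configurations differ by $1_{u'}-1_u$, with $u,u'$ within distance $6L_k$ of $y$. At each later stage $j$, the blocks within distance $10s_j$ of $y$ contain no negative unit of the original configuration, so they leave it unchanged. If $u=u'$, or if $u$ carries a positive unit of that configuration, the difference persists to the end. Otherwise the new configuration has a single negative unit in this region, at $u$. Stage $5k+1$ erases it together with a positive unit in the same block, at the latest when $u$ and $u'$ share a block. The difference is then zero or the move of one positive unit, and it persists. This proves the claim.

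If none of the events occurs and $q_y>0$, the same argument gives $r_y=q_y$, $\boldsymbol d=x-y$ and $m=0$. If none occurs and $q_y=0$, then $m=1$.

Let $r^\pm$ be the positive and negative parts of $r$, and let $N_k(y)$ count the positive units of $r$ within distance $L_k$ of $y$. Sorting by the last event that occurs, we find for every unit vector $e$

$$
\sum_xc_{xy}(e\cdot\boldsymbol d)^2\le Kr_y^++w'_y, \tag{14}
$$

where

$$
w'_y=C\sigma vN_1(y)+\frac{Cv}\sigma\left[\sum_{k=0}^{M-2}L_{k+2}^2\,1_{\mathcal B_k(y)}N_{k+2}(y)+L_M^2\,1_{\mathcal B_*(y)}\right]. \tag{15}
$$

In particular, $w_y\equiv\sum_xc_{xy}|\boldsymbol d|^2\le2Kr^+_y+2w'_y$.

Let $a>0$ be an integrable function on the plane with $|\nabla\ln a|\le2/\ell$, where $\ell\ge L_M^3$. Define

$$
\Omega=\int a,\qquad[X]=\Omega^{-1}\sum_ya(y)\langle X_y\rangle'.
$$

To bound the $k$th term of eq. (15), tile the plane by squares of side $D=L_{k+2}^3$ with centres $z$. Let $\psi_z$ equal 1 within distance $D$ of $z$, vanish beyond $2D$, and interpolate linearly in the distance. Set $f_z^2=\sum_x\psi_z(x)^2r_x^+\le CD^2$. Then

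$$
\sum_{y\in\text{tile }z}1_{\mathcal B_k(y)}N_{k+2}(y)\le CL_{k+2}^2\,f_z^2\,1_{\mathcal B_k(z,D)}.
$$

A hop from $y$ affects a bounded number of the $f_z$. Outside $\mathcal B_*(y)$ it moves at most one positive unit, so it changes each $f_z$ by at most $|\boldsymbol d|/D$, by the Euclidean triangle inequality. On $\mathcal B_*(y)$ the change is at most 2.

We apply eq. (13) to each $f_z$ and sum with weights $a(z)$. For the logarithm we use $X\ln(F/X)\le sX+Fe^{-s}$ with $s=2\ln\Theta$. The result is

$$
[1_{\mathcal B_k}N_{k+2}]\le CL_{k+2}^2\left\{\frac{[w]}{\Gamma D^2}+\frac\lambda\sigma[1_{\mathcal B_*}]+\Theta^{-3}+\Big(\frac{\ln\Theta}\Theta+D^2\gamma_k\Big)[r^+]\right\}. \tag{16}
$$

Now insert eq. (16) into eq. (15). The sums over scales converge: $\sum_kL_{k+2}^{-2}\le C$ and $\sum_kL_{k+2}^{10}\gamma_k\le C\sqrt\lambda$. Also,

$$
L_M^4\,\Theta^{-1}\ln\Theta\le C\Theta^{-2/3}\le C\sqrt\lambda,\qquad L_M^6\,\Theta^{-3}\le C/\Theta.
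$$

Hence

$$
[w']\le C\sigma v[r^+]+C\sigma^3\big([w]+T\big).
$$

Since $w\le2Kr^++2w'$, the term in $[w]$ can be absorbed. This leaves $[w']\le C\sigma(v[r^+]+T)$.

Charge conservation relates $[r^+]$ to the doping. The erased units are paired within distance $L_M$, so $|[r]-[q]|\le CL_M/\ell$. Furthermore $[r^-]\le C[1_{\mathcal B_*}]\le C/\Theta$. Thus

$$
K[r^+]+[w']\le(K+C\sigma v)\big([q]+CL_M/\ell\big)+C\sigma T. \tag{17}
$$

It remains to turn eq. (17) into decay. For $\kappa>0$ and $|Y|\ge\ell$, take

$$
\theta(x)=\frac\kappa2\ln\frac{|x-Y|^2+\ell^2}{|x|^2+\ell^2},\qquad
a(x)=\frac{\kappa^2|Y|^2}{(|x|^2+\ell^2)(|x-Y|^2+\ell^2)}. \tag{18}
$$

Direct calculation gives

$$
|\nabla\theta|^2\le a\le\frac{4\kappa^2}{\ell^2},\qquad|\nabla\nabla\theta|\le\frac{C\sqrt a}\ell,\qquad|\nabla\ln a|\le\frac2\ell,\qquad\Omega=4\pi\kappa^2\ln|Y|+O(1).
$$

Below, $o(1)$ refers to $\ell\to\infty$ at fixed $T$ and $\kappa$, uniformly in $Y$.

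Let $\Phi=\sum_x\theta(x)r_x$. We may assume that $O_0$ lowers $\sum_x q_x$ by two, since otherwise we reverse the sign of $\theta$. Decompose $O_Y^\dagger O_0$ into finitely many parts, each changing every $q_x$ by a definite amount. By eq. (7), each part changes $\Phi$ by $2\theta(Y)-2\theta(0)+O(1)$. Therefore

$$
\|e^\Phi O_Y^\dagger O_0e^{-\Phi}\|\le{\rm const}\,|Y|^{-4\kappa}.
$$

By eq. (6), the Hermitian part of $e^\Phi He^{-\Phi}$ is at least $H-W$, where

$$
W=\sum_yW_y,\qquad W_y=\sum_xc_{xy}\big\{\cosh[\Phi(q^{xy})-\Phi(q)]-1\big\}.
$$

Each $W_y$ is $O(\ell^{-2})$ and depends only on charges within distance $CL_M$ of $y$. For large $\ell$, this $W$ therefore meets the condition imposed on $H'=H-W$.

We use the trace-norm inequality $\|e^X\|_1\le{\rm Tr}\,e^{(X+X^\dagger)/2}$ [18], followed by the Peierls–Bogoliubov inequality. With $Z={\rm Tr}\,e^{-\beta H}$,

$$
|\langle O_Y^\dagger O_0\rangle|\le{\rm const}\,|Y|^{-4\kappa}\,Z'/Z\le{\rm const}\,|Y|^{-4\kappa}\,e^{\beta\langle W\rangle'}. \tag{19}
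$$

We have $\Phi(q^{xy})-\Phi(q)=\nabla\theta(y)\cdot\boldsymbol d+O(\sqrt{a(y)}\,L_M^2/\ell)$. Equation (14) then gives

$$
\langle W\rangle'\le\frac\Omega2\big(K[r^+]+[w']+o(1)\big).
$$

The charge $[q]$ in eq. (17) is measured in the perturbed state, and we must compare it with $\delta$. Divide the plane into squares $S$ of side $\lfloor\sqrt\ell\rfloor$ and area $|S|$. Let $Q_S$ be the charge in $S$, and $p_S$ the pressure of the isolated square. For $h>0$,

$$
h\langle Q_S\rangle'\le T\ln\frac{{\rm Tr}\,e^{-\beta(H'-hQ_S)}}{Z'}\le|S|\,\big(p_S(h)-p_S(0)+o(1)\big). \tag{20}
$$

The first inequality is convexity. For the second, remove the terms crossing the boundary of $S$ and all $W_y$ that depend on charges in $S$. Their total norm is $o(|S|)$, and the remaining traces factorize.

The weight $a$ is nearly constant on each $S$, and squares at the boundary of the system drop out in the thermodynamic limit. Since $p_S\to p$, taking $h$ small and then $\ell$ large gives $[q]\le\delta+o(1)$.

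Equations (17) and (19) now yield the decay exponent $4\kappa-2\pi\beta\kappa^2(\mathcal D+o(1))$. The choice $\kappa=T/(\pi\mathcal D)$ proves eq. (4) for $T\le v/\sigma$.

For $T>v/\sigma$ no erasure is needed. We take $r=q$ and use eq. (6) with $t_{xy}$ in place of $c_{xy}$. Then $\langle W\rangle'\le Cv\Omega\le C\sigma T\Omega$, and eq. (19) gives eq. (4) directly. This completes the proof.

We now return to the *d-p* model (1), with $n$ electrons per CuO$_2$ unit. Take as reference the half-filled state $n=5$, with one electron on Cu and two on each O. The two signs of $q$ give $\Gamma=\mu-\max(\varepsilon_d,\varepsilon_p)$ and $\Gamma=\varepsilon_d+U-\mu$. Their sum is

$$
\Delta=\min(U,\;U+\varepsilon_d-\varepsilon_p).
$$

For every $\mu$, one of the signs therefore has $\Gamma\ge\Delta/2$. Both hole and electron doping are covered.

The product $K\delta$ does not depend on the unit of length, so we may use the Cu–Cu spacing. A spin-summed transfer $t$ has norm $\sqrt2|t|$, and each hopping term generated by the attraction has amplitude $U_d/4$. Summing over neighbours in eq. (3), we obtain

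$$
T_{\rm c}\le\pi\nu\left[\frac{|t_{dp}|}{\sqrt2}+\sqrt2\,|t_{pp}|+4U_d+Cv\Big(\frac v\Delta\Big)^{1/4}\right]|n-5|, \tag{21}
$$

provided $v/\Delta$ is small enough. The interlayer transfer has no in-plane displacement and enters only through $v$. The same is true of any added exchange or short-range Coulomb interaction.

We may also take the band insulator $n=4$ as reference, with $\Delta=\varepsilon_d-\varepsilon_p$. Equation (21) then holds with $|n-4|$, even for $U=0$. For large $\varepsilon_d-\varepsilon_p$, this proves the linear dependence on filling suggested by Ref. [4], as an upper bound. The reference $n=5$ supplies the decrease towards half filling which that calculation lacked.

The meaning of $E_{\rm F}^*$ is clearest in the one-band Hubbard model, where $K=2|t|+4|t'|$. For $t'=0$ and large $U$, $E_{\rm F}^*$ approaches $2\pi|t|\delta$. This is the Fermi energy of the doped carriers alone, with the band mass.

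Equation (4) also shows that a pair correlation decaying no faster than $|Y|^{-1/4}$ requires $T\le E_{\rm F}^*/8$. Thus, if the transition is of the Kosterlitz–Thouless type, the coefficient $1/8$ of Ref. [6] holds with the total optical weight replaced by the weight of the doped carriers. At small doping this improves the bound by a factor of order $\delta U/|t|$, which tends to zero with $\delta$.

In summary, we have proved that $T_{\rm c}$ of the *d-p* model with a large charge gap is at most proportional to the doping. The bound holds for any pairing symmetry and any fixed number of layers, at finite $U$ and down to arbitrarily small $\delta$. It is an upper bound only, and does not show that the model superconducts. The value of $\lambda_0$ produced by the proof is extremely small, so it reaches neither real cuprates nor the parameters used numerically in Ref. [4]. The problems that remain are to treat a moderate charge gap, to replace $K$ by the inverse mass of the dressed carrier, and to allow an infinite stack of coupled layers.

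---

[1] Y. J. Uemura *et al.*: Phys. Rev. Lett. **62** (1989) 2317.

[2] P. A. Lee, N. Nagaosa and X.-G. Wen: Rev. Mod. Phys. **78** (2006) 17.

[3] V. J. Emery and S. A. Kivelson: Nature **374** (1995) 434.

[4] S. Koikegami and K. Yamada: *Strong Coupling Approach to the d-p Model on the Basis of Fermi Liquid Theory*, arXiv preprint (February 1998).

[5] P. Nozières and S. Schmitt-Rink: J. Low Temp. Phys. **59** (1985) 195.

[6] T. Hazra, N. Verma and M. Randeria: Phys. Rev. X **9** (2019) 031049.

[7] D. R. Nelson and J. M. Kosterlitz: Phys. Rev. Lett. **39** (1977) 1201.

[8] A. Paramekanti, N. Trivedi and M. Randeria: Phys. Rev. B **57** (1998) 11639.

[9] A. Paramekanti, M. Randeria and N. Trivedi: arXiv:cond-mat/0305611.

[10] T. Koma and H. Tasaki: Phys. Rev. Lett. **68** (1992) 3248.

[11] T. Grover: arXiv:2612.19847.

[12] B. Fauseweh: arXiv:2612.34872.

[13] O. A. McBryan and T. Spencer: Commun. Math. Phys. **53** (1977) 299.

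[14] A. J. Leggett: Phys. Rev. Lett. **25** (1970) 1543; W. M. Saslow, D. E. Galli and L. Reatto: arXiv:cond-mat/0612464.

[15] P. Gács: J. Comput. Syst. Sci. **32** (1986) 15; S. Bravyi and J. Haah: Phys. Rev. Lett. **111** (2013) 200501.

[16] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason: Phys. Rev. A **70** (2004) 023612.

[17] B. M. Terhal and G. Burkard: Phys. Rev. A **71** (2005) 012336; P. Aliferis, D. Gottesman and J. Preskill: Quantum Inf. Comput. **6** (2006) 97.

[18] R. Bhatia: *Matrix Analysis* (Springer, New York, 1997) §IX.3.
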